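\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{nota}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\p}{\partial}
\newcommand{\TP}{\overline{\partial}{}}
\newcommand{\nh}{\nabla^h}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tn}[1]{[\![#1]\!]}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}
\title{A Short Proof of the A priori Estimates for the Incompressible Free-Boundary MHD Equations with Surface Tension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Luo and Zhang proved an $H^{3.5}$ a priori estimate for the three-dimensional incompressible ideal magnetohydrodynamics (MHD) equations with a free boundary and surface tension. We give a short proof of their theorem. It rests on one scalar energy inequality for the second time derivative of the height $h$ of the free surface. The two halves of the energy are transported by the two Els\"asser fields, and a single cancellation closes the estimate. The only tools are Sobolev calculus, a transport estimate and elliptic estimates with constant coefficients. The proof also shows that $h$ stays in $H^{5.5}$ and $h_t$ in $H^4$.
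\end{abstract}
\tableofcontents

\section{Introduction}
This paper concerns the equations of an incompressible, inviscid, perfectly conducting fluid in a moving domain $\Omega(t)$:
\begin{equation}\label{MHD}
\begin{cases}
\p_tu+u\cdot\nabla u-B\cdot\nabla B+\nabla P=0,\\
\p_tB+u\cdot\nabla B-B\cdot\nabla u=0,\\
\dive u=\dive B=0.
\end{cases}
\end{equation}
Here $u$ is the velocity, $B$ the magnetic field and $P$ the total pressure. The free surface is carried by the fluid, and on it
\begin{equation}\label{MHDB}
P=\sigma\kappa,\qquad B\cdot n=0,
\end{equation}
where $n$ is the outer unit normal, $\kappa$ is the mean curvature, and the surface tension $\sigma>0$ is fixed. Our aim is a simple proof of the a priori estimate of Luo and Zhang \cite{LZ} for this problem.

\subsection{History and background}
\noindent\textbf{Earlier results}

For $\sigma=0$ and under the Taylor sign condition, a priori estimates are due to Hao--Luo \cite{HL}, local existence to Gu--Wang \cite{GW}, and a low regularity theory to Ifrim--Pineau--Tataru--Taylor \cite{IPTT}. For $\sigma>0$, the estimate of \cite{LZ} was followed by local existence in $H^{4.5}$, due to Gu--Luo--Zhang \cite{GLZ}. Li--Li \cite{LL} solved the two-phase problem in $H^s$, $s\ge6$, by paradifferential calculus. Liu--Xin \cite{LX} treated surfaces that are not graphs, in $H^{3k/2}$ with integer $k\ge2$. In general bounded domains, Hao--Yang \cite{HY} proved a priori estimates in $H^6$, and T.~Luo and Yang \cite{LY} recently did so in $H^3$. These later theorems concern other norms than those in Theorem \ref{main} below.

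The argument in \cite{LZ} is Lagrangian. It uses div-curl estimates for the fields and for their first two time derivatives, a boundary elliptic estimate with BMO coefficients, and two tangential energy estimates. Its main step involves the third time derivatives of the pressure and of the boundary velocity, neither of which is controlled. These terms are removed by a series of cancellations, including a determinant identity, taken from Coutand--Shkoller \cite{CS} and Disconzi--Kukavica \cite{DK}.
\medskip

\noindent\textbf{The present proof and its sources}

We use one div-curl estimate and one scalar energy estimate. The uncontrolled terms just mentioned never have to be estimated, and no paradifferential calculus is needed.

Several ingredients are borrowed. The variables $u\pm B$ are Els\"asser's \cite{El}. The reduction to a second order equation for the height function, coupled to the vorticity and the current, is due to Sun--Wang--Zhang \cite{SWZ}. It was carried out with surface tension in \cite{LL}, which is the work closest to ours in method. Graph coordinates were used for a priori estimates in incompressible MHD in \cite{CMST}. The derivatives along $u\pm B$, and the wave operator they form on the boundary, are central in \cite{IPTT}. Energies built from the Dirichlet--Neumann operator and the linearised curvature go back to Beyer--G\"unther \cite{BG} and Shatah--Zeng \cite{SZ}. Differentiating capillary problems in time is also an established device \cite{Sch,CS,RT,DK,LZ}. Our contribution is the way these ideas are combined in Section \ref{sec:bdry}.

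\subsection{The Lagrangian system and the main result}
As in \cite{LZ}, the initial domain is $\Omega=\T^2\times(0,1)$, with free top $\Gamma=\T^2\times\{1\}$ and rigid bottom $\Gamma_0=\T^2\times\{0\}$. Let $\eta$ be the flow map, so that $\eta_t=v$ and $\eta(0)=\Id$, where $(v,b,Q)=(u,B,P)\circ\eta$. Put $a=[\p\eta]^{-1}$. Greek indices run over $1,2,3$, Latin indices over $1,2$, and repeated indices are summed. The system reads
\begin{equation}\label{MHDL}
\begin{cases}
\p_tv_\alpha-b_\beta a^{\mu\beta}\p_\mu b_\alpha+a^{\mu}_{\alpha}\p_\mu Q=0&\text{in }\Omega,\\
\p_tb_\alpha-b_\beta a^{\mu\beta}\p_\mu v_\alpha=0&\text{in }\Omega,\\
a^{\mu\alpha}\p_\mu v_\alpha=a^{\mu\alpha}\p_\mu b_\alpha=0&\text{in }\Omega,\\
v_3=b_3=0&\text{on }\Gamma_0,\\
a^{3\alpha}Q+\sigma\sqrt g\,\Delta_g\eta^\alpha=0,\quad a^{3\alpha}b_\alpha=0&\text{on }\Gamma,
\end{cases}
\end{equation}
where $g_{ij}=\p_i\eta\cdot\p_j\eta$, $g=\det(g_{ij})$, and $\Delta_g$ is the Laplace--Beltrami operator. We write $\|\cdot\|_s$ for the norm of $H^s(\Omega)$ and $|\cdot|_s$ for that of $H^s(\Gamma)$.

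\begin{thm}[Luo--Zhang \cite{LZ}]\label{main}
Let $v_0\in H^{3.5}(\Omega)\cap H^4(\Gamma)$ and $b_0\in H^{3.5}(\Omega)$ be divergence free, with $b_0^3=0$ on $\p\Omega$. Let $(\eta,v,b,Q)$ be any solution of \eqref{MHDL} on $[0,T_*]$ with these data, and set
\begin{equation}\label{N}
\begin{aligned}
N(t)={}&\|\eta\|_{3.5}^2+\|v\|_{3.5}^2+\|v_t\|_{2.5}^2+\|v_{tt}\|_{1.5}^2+\|v_{ttt}\|_0^2\\
&+\|b\|_{3.5}^2+\|b_t\|_{2.5}^2+\|b_{tt}\|_{1.5}^2+\|b_{ttt}\|_0^2+\|Q\|_{3.5}^2+\|Q_t\|_{2.5}^2+\|Q_{tt}\|_1^2.
\end{aligned}
\end{equation}
There are $T_0>0$ and $C_0$, depending only on $\sigma$ and on
\[
K_0=\|v_0\|_{3.5}+\|b_0\|_{3.5}+|v_0^3|_4,
\]
such that $N(t)\le C_0$ for $0\le t\le\min(T_0,T_*)$.
\end{thm}

Only the normal component of $v_0$ enters through its $H^4(\Gamma)$ norm. The proof also shows that on this time interval the free surface is a graph $x_3=1+h(t,x_1,x_2)$ with $|h|_{5.5}+|h_t|_4\le C_0$.

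By a solution we mean one for which the functions in \eqref{N} are continuous in time in the spaces shown. As is customary for a priori estimates, we first compute with smooth solutions. Section \ref{sec:rough} justifies the argument without this assumption.

\subsection{Strategy and organisation of the paper}
\noindent\textbf{Reduction to the height function}

We use the graph of $h$ as a coordinate surface, and pass to Lagrangian coordinates only at the end. Since $h(0)=0$, every elliptic operator we meet is a small perturbation of a flat one. The pressure links the space and time regularity of $h$: bounds for $(h,h_t)$ in $H^{5.5}\times H^4$ are equivalent to bounds for $(h_{tt},h_{ttt})$ in $H^{2.5}\times H^1$ (Section \ref{sec:pressure}). The fields are recovered from $h$ and their curls (Section \ref{sec:divcurl}).
\medskip

\noindent\textbf{Two time derivatives}

The height solves an equation with principal part $h_{tt}+\sigma|\TP|^3h$, and the bound for $Q_t$ calls for $h_t\in H^4$. The equation cannot be estimated directly in $H^4$, because it contains the traces of $u$ and $B$, which lie only in $H^3$. However, a time derivative is worth $3/2$ space derivatives of $h$ and costs the fields only one. Two time derivatives therefore make up for the missing derivative.
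\medskip

\noindent\textbf{One energy, two transport fields}

Let $D^\pm$ be the material derivatives along $u\pm B$, let $L$ be the linearised capillary pressure, and let $G$ be the Dirichlet--Neumann operator. For $\xi=D^+h_{tt}$ and $\phi=Lh_{tt}$ we shall find
\[
D^-\xi+G\phi\in H^1(\Gamma),\qquad D^+\phi-L\xi\in H^{0.5}(\Gamma).
\]
The energy is $\int_\Gamma\xi L\xi+\int_\Gamma\phi\,G\phi$. We differentiate the first term along $D^-$ and the second along $D^+$, and the cross terms cancel (Section \ref{sec:bdry}). A continuity argument finishes the proof (Section \ref{sec:close}).

\begin{nota}
Constants may depend on $\sigma$, and $C(\cdot)$ denotes a nondecreasing function that may change from line to line. We write $X\lesssim Y$ for $X\le CY$, and $X\approx Y$ for $X\lesssim Y\lesssim X$. The horizontal gradient is $\TP=(\p_1,\p_2)$. A function on $\Gamma$ is also viewed as a function on $\Omega$ that is constant in the vertical variable. Finally,
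\[
\tn f_s=\|f\|_s+\|f_t\|_{s-1}+\|f_{tt}\|_{s-2}.
\]
\end{nota}

\section{Preliminary Lemmas}
\subsection{Standard estimates}
The first two lemmas are classical. See \cite{BCD,LM,Tay}, and \cite{ChS} for \eqref{hodge}.

\begin{lem}\label{calculus}
Let $d=3$ for functions on $\Omega$ and $d=2$ for functions on $\Gamma$.

(1) Multiplication maps $H^{s_1}\times H^{s_2}$ continuously into $H^s$ if $0\le s\le\min(s_1,s_2)$ and $s_1+s_2-s>d/2$.

(2) If $\Psi$ is smooth and $s>d/2$, then $f\mapsto\Psi(\cdot,f)$ is Lipschitz on bounded subsets of $H^s$.

(3) For $s>0.5$, the trace map $H^s(\Omega)\to H^{s-0.5}(\Gamma)$ is bounded and has a bounded right inverse.
\end{lem}

We use these facts without comment. By (1) and the Leibniz rule,
\begin{equation}\label{algebra}
\tn{f_1f_2}_s\lesssim\tn{f_1}_s\tn{f_2}_s\qquad(s\ge2).
\end{equation}

\begin{lem}\label{flat}
For $s\ge2$, the maps $f\mapsto(\Delta f,f|_\Gamma)$ and $f\mapsto(\Delta f,(\p_3f+f)|_\Gamma)$ are isomorphisms from $\{f\in H^s(\Omega):\p_3f=0\text{ on }\Gamma_0\}$ onto $H^{s-2}(\Omega)\times H^{s-0.5}(\Gamma)$ and $H^{s-2}(\Omega)\times H^{s-1.5}(\Gamma)$, respectively. If a vector field $X$ has $X_3=0$ on $\Gamma_0$, then
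\begin{equation}\label{hodge}
\|X\|_{3.5}\lesssim\|X\|_0+\|\curl X\|_{2.5}+\|\dive X\|_{2.5}+|X_3|_3.
\end{equation}
\end{lem}

The third lemma is the usual transport estimate.

\begin{lem}\label{transport}
Let $V\in C([0,T];H^{3.5}(\Omega))$ with $V_3=0$ on $\p\Omega$, and put $\Lambda=\int_0^T\|V\|_{3.5}\,dt$. Let $0\le s\le3.5$ and $t,t'\in[0,T]$. If $f_t+V\cdot\p f=F$, then
\[
\|f(t)\|_s\lesssim e^{C\Lambda}\Big(\|f(t')\|_s+\int_0^T\|F\|_s\Big).
\]
Moreover, the flow $\psi$ of $V$ satisfies $\|f\circ\psi(t)\|_s\lesssim e^{C\Lambda}\|f\|_s$ for every $f\in H^s(\Omega)$.
\end{lem}
\begin{proof}
On a three-dimensional torus, the first bound follows from the energy method for $s=0$, from the Kato--Ponce inequality \cite{KP} for $s=3.5$, and by interpolation in between; see \cite[Chapter 3]{BCD}. Extend $V$, $F$ and $f(t')$ by a bounded extension operator to a torus containing $\overline\Omega$, and solve the equation there. Characteristics that meet $\overline\Omega$ stay in it, so this solution restricts to $f$. For the second bound, note that the solution with $F=0$ that equals $f$ at time $t$ equals $f\circ\psi(t)$ at time $0$.
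\end{proof}

\subsection{The equations in graph coordinates}
Let $\epsilon>0$ be a small constant, depending only on $\sigma$. If $\|\eta-\Id\|_{3.5}\le\epsilon$, then $\eta$ is $C^1$-close to the identity, and is a diffeomorphism onto a domain $\{0<x_3<1+h(t,x_1,x_2)\}$. Since $\det\p\eta=1$, the function $h$ has mean zero, and so do its time derivatives. Until Section \ref{sec:cont} we assume that
\begin{equation}\label{small}
\|\eta-\Id\|_{3.5}\le\epsilon,\qquad|h|_5\le\epsilon.
\end{equation}

Put $\rho=1+h$ and $\Phi(t,z)=(z_1,z_2,\rho z_3)$, so that $\Phi(t)$ maps $\Omega$ onto the fluid domain. Our unknowns are $h$ and
\[
w^\pm=(u\pm B)\circ\Phi,\qquad q=P\circ\Phi.
\]
We write $w$ for the pair $(w^+,w^-)$, and add the norms of its two members. In the coordinates $z$, the Eulerian gradient and the derivatives $\p_t+(u\pm B)\cdot\nabla$ become
\[
\nh_i=\p_i-z_3\rho^{-1}\p_ih\,\p_3,\qquad\nh_3=\rho^{-1}\p_3,\qquad D^\pm=\p_t+U^\pm\cdot\p,
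\]
where
\[
U_i^\pm=w_i^\pm,\qquad U_3^\pm=\rho^{-1}\big(w_3^\pm-z_3(h_t+w_i^\pm\p_ih)\big).
\]
On $\Gamma$ we have $a^{3\alpha}=\sqrt g\,n^\alpha$ and $\Delta_g\eta=-\kappa n$, so the last line of \eqref{MHDL} is \eqref{MHDB}. Adding and subtracting the equations in \eqref{MHD} gives
\begin{align}
&D^\mp w^\pm+\nh q=0,\quad\nh\cdot w^\pm=0\quad\text{in }\Omega,\qquad w_3^\pm=0\quad\text{on }\Gamma_0,\label{els}\\
&h_t+w_i^\pm\p_ih=w_3^\pm,\qquad q=-\sigma\p_i\Big(\frac{\p_ih}{\sqrt{1+|\TP h|^2}}\Big)\quad\text{on }\Gamma.\label{bc}
\end{align}
In particular $U_3^\pm=0$ on $\p\Omega$, and $D^\pm=\p_t+w_i^\pm\p_i$ on $\Gamma$.

We introduce two symmetric matrices,
\[
m^{ij}=\sigma\frac{(1+|\TP h|^2)\delta^{ij}-\p_ih\,\p_jh}{(1+|\TP h|^2)^{3/2}},\qquad
A=\begin{pmatrix}\rho I&-z_3\TP h\\-z_3\TP h^{T}&\rho^{-1}(1+z_3^2|\TP h|^2)\end{pmatrix},
\]
and the operators
\[
Lf=-\p_i(m^{ij}\p_jf),\qquad\Delta_Af=\p_\mu(A^{\mu\nu}\p_\nu f),\qquad\p_Af=A^{3\nu}\p_\nu f|_\Gamma.
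\]
Thus $\Delta_A=\rho\,\nh\cdot\nh$ and $\p_A=(-\TP h,1)\cdot\nh$. On $\Gamma_0$ the conormal derivative $A^{3\nu}\p_\nu$ equals $\rho^{-1}\p_3$.

\begin{lem}
Put $c^i=w_i^++w_i^-$ and $c^{ij}=w_i^+w_j^-$. Then
\begin{align}
&\Delta_Aq=S:=-\rho\,\nh_\alpha w_\beta^+\,\nh_\beta w_\alpha^-\quad\text{in }\Omega,\qquad\p_3q=0\quad\text{on }\Gamma_0,\label{qeq}\\
&q=-m^{ij}\p_i\p_jh,\qquad\TP q=L\TP h,\qquad q_t=Lh_t\quad\text{on }\Gamma,\label{curv}\\
&h_{tt}+R+\p_Aq=0\quad\text{on }\Gamma,\qquad R:=c^i\p_ih_t+c^{ij}\p_i\p_jh.\label{heq}
\end{align}
\end{lem}
\begin{proof}
For \eqref{qeq}, take the Eulerian divergence of the first equation in \eqref{els}, and restrict its third component to $\Gamma_0$. The chain rule in \eqref{bc} gives \eqref{curv}. Next, every function $f$ on $\Gamma$ satisfies
\begin{equation}\label{DD}
D^-D^+f=f_{tt}+c^i\p_if_t+c^{ij}\p_i\p_jf+(D^-w_i^+)\p_if.
\end{equation}
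Applying $D^-$ to $D^+h=w_3^+$, we obtain $h_{tt}+R=(-\TP h,1)\cdot D^-w^+=-\p_Aq$.
\end{proof}

For $\phi$ on $\Gamma$, let $\HH\phi$ be the solution of $\Delta_A\HH\phi=0$ with $\HH\phi=\phi$ on $\Gamma$ and $\p_3\HH\phi=0$ on $\Gamma_0$. The Dirichlet--Neumann operator is $G\phi=\p_A\HH\phi$. Green's formula reads
\begin{equation}\label{green}
\int_\Omega A^{\mu\nu}\p_\mu\HH\phi\,\p_\nu\chi=\int_\Gamma\chi\,G\phi\qquad(\chi\in H^1(\Omega)).
\end{equation}

\begin{lem}\label{elliptic}
(1) If $0\le s\le2.5$ and $f$ has mean zero on $\Gamma$, then $|f|_{s+2}\approx|Lf|_s$.

(2) If $2\le s\le4$ and $\p_3f=0$ on $\Gamma_0$, then
\[
\|f\|_s\approx\|\Delta_Af\|_{s-2}+|f|_{s-0.5}\approx\|\Delta_Af\|_{s-2}+|\p_Af+f|_{s-1.5}.
\]

(3) If $\phi$ has mean zero, then $\|\p\HH\phi\|_0\approx\|\HH\phi\|_1\approx|\phi|_{0.5}$ and $|\int_\Gamma\chi\,G\phi|\lesssim|\chi|_{0.5}|\phi|_{0.5}$.
\end{lem}
\begin{proof}
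By \eqref{small}, $|m-\sigma I|_4+\|A-I\|_4\lesssim\epsilon$. Hence the operators in (1) and (2) differ by $O(\epsilon)$ in operator norm from $-\sigma(\p_1^2+\p_2^2)$, acting on functions of mean zero, and from the maps in Lemma \ref{flat}. They are therefore isomorphisms too. The function $\HH\phi$ minimises $\int_\Omega A^{\mu\nu}\p_\mu f\p_\nu f$ among the extensions $f$ of $\phi$. So (3) follows from Lemma \ref{calculus}(3), Poincar\'e's inequality and \eqref{green}.
\end{proof}

\section{Pressure Estimates}\label{sec:pressure}
The quantity that we propagate, and its lower order part, are
\[
K=\|w\|_{3.5}+|h|_{5.5}+|h_t|_4,\qquad\ell=\|w\|_{3.5}+|h_t|_{3.5}\le K.
\]
We write $X\asymp Y$ if $X\le C(\ell)(1+Y)$ and $Y\le C(\ell)(1+X)$. This section proves the following bounds, all at a fixed time.

\begin{prop}\label{pressure}
Put $r=q_{tt}-\HH Lh_{tt}$. Then
\begin{gather}
\|q\|_{3.5}+\|U^\pm\|_{3.5}+\|w_t\|_{2.5}+|h_{tt}|_2\le C(\ell),\label{low}\\
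|h|_{5.5}\asymp\|q\|_4\asymp|h_{tt}|_{2.5},\qquad|h_t|_4\asymp\|q_t\|_{2.5}\asymp|h_{ttt}|_1,\label{equiv}\\
\tn w_{3.5}+\tn A_{3.5}+\|U_t^\pm\|_{2.5}+\|r\|_{2.5}+\|q_{tt}\|_1\le C(K).\label{top}
\end{gather}
\end{prop}

\subsection{Control of $q$ and $q_t$}
From the definitions and \eqref{curv},
\[
\|U^\pm\|_{3.5}+\|S\|_{2.5}+|R|_{2.5}+|q|_3\le C(\ell).
\]
Lemma \ref{elliptic}(2) gives $\|q\|_{3.5}\le C(\ell)$. Then $w_t^\pm=-U^\mp\cdot\p w^\pm-\nh q$ is bounded in $H^{2.5}(\Omega)$, and $h_{tt}=-R-\p_Aq$ in $H^2(\Gamma)$. This proves \eqref{low}.

Using in turn $\TP q=L\TP h$, Lemma \ref{elliptic}(2) with $s=4$, and \eqref{heq}, we get
\[
|h|_{5.5}\asymp|q|_{3.5}\asymp\|q\|_4\asymp|\p_Aq|_{2.5}\asymp|h_{tt}|_{2.5}.
\]

Next, \eqref{low} and $q_t=Lh_t$ imply $\|A_t\|_{2.5}+\|S_t\|_{1.5}+|R_t|_1+|q_t|_1\le C(\ell)$. The time derivatives of \eqref{qeq} and \eqref{heq} are
\begin{equation}\label{qt}
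\Delta_Aq_t=S_t-\p_\mu(A_t^{\mu\nu}\p_\nu q),\qquad h_{ttt}+\p_Aq_t=-R_t-A_t^{3\nu}\p_\nu q.
\end{equation}
The right sides are bounded by $C(\ell)$ in $H^{0.5}(\Omega)$ and $H^1(\Gamma)$, and $\p_3q_t=0$ on $\Gamma_0$. The same three steps, now with $q_t=Lh_t$ and $s=2.5$, give
\[
|h_t|_4\asymp|q_t|_2\asymp\|q_t\|_{2.5}\asymp|\p_Aq_t|_1\asymp|h_{ttt}|_1.
\]
This proves \eqref{equiv}.

\subsection{Control of $q_{tt}$}
By \eqref{equiv}, $|h_{tt}|_{2.5}+\|q_t\|_{2.5}\le C(K)$. Hence $\|U^\pm_t\|_{2.5}\le C(K)$, and every smooth function $e$ of $(z_3,h,\TP h)$ satisfies $\tn e_{3.5}\le C(K)$. The latter applies to $\rho$, to $A$ and to the coefficients of $\nh$. It follows that $w_{tt}^\pm=-\p_t(U^\mp\cdot\p w^\pm+\nh q)$ is bounded in $H^{1.5}$. So $\tn w_{3.5}\le C(K)$, and $\tn S_{2.5}\le C(K)$ by \eqref{algebra}.

Differentiating \eqref{qeq} twice and $q_t=Lh_t$ once, we find that $\p_3r=0$ on $\Gamma_0$ and
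\begin{equation}\label{req}
\Delta_Ar=S_{tt}-\p_\mu\big(2A_t^{\mu\nu}\p_\nu q_t+A_{tt}^{\mu\nu}\p_\nu q\big),\qquad r|_\Gamma=-\p_i(m_t^{ij}\p_jh_t).
\end{equation}
Each of the two products in the bracket has one factor in $H^{2.5}$ and one in $H^{1.5}$, so
\begin{equation}\label{bracket}
\|2A_t\p q_t+A_{tt}\p q\|_{1.5}\le C(K).
\end{equation}
Also $m_t$ and $\TP h_t$ are bounded in $H^3(\Gamma)$. Thus $\|\Delta_Ar\|_{0.5}+|r|_2\le C(K)$, and Lemma \ref{elliptic}(2) yields $\|r\|_{2.5}\le C(K)$. Finally $\|\HH Lh_{tt}\|_1\lesssim|h_{tt}|_{2.5}$, which bounds $\|q_{tt}\|_1$. This proves \eqref{top}.\hfill$\square$

\section{Div-Curl Estimates}\label{sec:divcurl}
We now show that for a short time the lower order quantity $\ell$ is bounded by the data alone.

\begin{prop}\label{divcurl}
For every $M$ there is $T_1(M)\in(0,1]$ with the following property. If $K\le M$ on $[0,T]$ and $T\le T_1(M)$, then $\ell\lesssim1+K_0$ on $[0,T]$, with a constant independent of $M$.
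\end{prop}
\begin{proof}
At $t=0$ we have $h=0$, $h_t=v_0^3$ and $w^\pm=v_0\pm b_0$. Since $|h_{tt}|_{2.5}+\|w_t\|_0\le C(M)$,
\[
\|w\|_0\lesssim K_0+C(M)t,\qquad|h_t-v_0^3|_{3.5}\le|h_t-v_0^3|_{2.5}^{1/3}\,|h_t-v_0^3|_4^{2/3}\le C(M)t^{1/3}.
\]
By \eqref{els}, the curls $\omega^\pm=\nh\times w^\pm$ satisfy
\[
D^\mp\omega^\pm=-\nh w_\beta^\mp\times\nh_\beta w^\pm.
\]
The right side is bounded by $C(M)$ in $H^{2.5}$, so Lemma \ref{transport} gives
\[
\|\omega^\pm\|_{2.5}\lesssim e^{C(M)T}\big(K_0+C(M)T\big).
\]
By \eqref{small}, \eqref{els} and \eqref{bc},
\[
\|\dive w^\pm\|_{2.5}+\|\curl w^\pm-\omega^\pm\|_{2.5}+|w_3^\pm-h_t|_3\lesssim\epsilon\|w^\pm\|_{3.5}.
\]
Hence \eqref{hodge} gives $\|w^\pm\|_{3.5}\lesssim\|w^\pm\|_0+\|\omega^\pm\|_{2.5}+|h_t|_3$. It remains to choose $T_1$ so that $C(M)T_1^{1/3}\le1$.
\end{proof}

\section{Boundary Estimates}\label{sec:bdry}
For a function $\zeta$ on $[0,T]\times\Gamma$, define
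\[
\EE[\zeta]=\int_\Gamma m^{ij}\p_i\xi\,\p_j\xi+\int_\Omega A^{\mu\nu}\p_\mu\HH\phi\,\p_\nu\HH\phi,\qquad\xi=D^+\zeta,\quad\phi=L\zeta.
\]
The main estimate of the paper is the following.

\begin{prop}\label{energy}
The energy $\EE=\EE[h_{tt}]$ satisfies $\EE^{1/2}\asymp K$ and $\dfrac{d\EE}{dt}\le C(K)$.
\end{prop}

\subsection{The linear energy inequality}
\begin{lem}\label{linear}
If $D^-D^+\zeta+GL\zeta=F$, then
\[
\frac d{dt}\EE[\zeta]\le C(K)\big(|\zeta|_{2.5}+|\zeta_t|_1+|F|_1\big)^2.
\]
\end{lem}
\begin{proof}
The pair $(\xi,\phi)$ solves
\begin{equation}\label{system}
D^-\xi=-G\phi+F,\qquad D^+\phi=L\xi+F',
\end{equation}
where
\[
F'=[D^+,L]\zeta=\big(2m^{ik}\p_kw_j^+-D^+m^{ij}\big)\p_i\p_j\zeta-\big(D^+\p_im^{ij}+Lw_j^+\big)\p_j\zeta.
\]
The two brackets are bounded by $C(K)$ in $H^2(\Gamma)$ and $H^1(\Gamma)$, respectively. Therefore
\begin{equation}\label{Fprime}
|F'|_{0.5}+|\phi|_{0.5}+|\xi|_1\le C(K)\big(|\zeta|_{2.5}+|\zeta_t|_1\big).
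\end{equation}

We use an identity of Rellich type, on $\Gamma$ and on $\Omega$. Let $k$ be a symmetric matrix and $\mathsf D=\p_t+V\cdot\p$, where $V$ is tangent to the boundary if there is one. Since $\int\dive(eV)=0$ for every function $e$, and $\mathsf D\p_\nu f=\p_\nu\mathsf Df-\p_\nu V^\lambda\p_\lambda f$, we have
\begin{equation}\label{rellich}
\begin{aligned}
\frac d{dt}\int k^{\mu\nu}\p_\mu f\,\p_\nu f={}&2\int k^{\mu\nu}\p_\mu f\,\p_\nu\mathsf Df\\
&+\int\big(\mathsf Dk^{\mu\nu}+k^{\mu\nu}\dive V-2k^{\mu\lambda}\p_\lambda V^\nu\big)\p_\mu f\,\p_\nu f.
\end{aligned}
\end{equation}
Apply it on $\Gamma$ with $(k,\mathsf D,f)=(m,D^-,\xi)$, and on $\Omega$ with $(k,\mathsf D,f)=(A,D^+,\HH\phi)$. In both cases the last bracket is bounded by $C(K)$ in $L^\infty$. The trace of $D^+\HH\phi$ on $\Gamma$ is $D^+\phi$. So an integration by parts and \eqref{green} give
\[
\frac12\frac d{dt}\EE[\zeta]\le\int_\Gamma L\xi\;D^-\xi+\int_\Gamma G\phi\;D^+\phi+C(K)\big(|\xi|_1^2+|\phi|_{0.5}^2\big).
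\]
Insert \eqref{system}. The two terms $\mp\int_\Gamma L\xi\,G\phi$ cancel, and the integrals reduce to
\[
\int_\Gamma m^{ij}\p_i\xi\,\p_jF+\int_\Gamma F'\,G\phi\lesssim|\xi|_1|F|_1+|\phi|_{0.5}|F'|_{0.5}.
\]
The lemma now follows from \eqref{Fprime}.
\end{proof}

\subsection{The equation for $h_{tt}$}
\begin{lem}\label{source}
For $\zeta=h_{tt}$, the function $F=D^-D^+\zeta+GL\zeta$ satisfies $|F|_1\le C(K)$.
\end{lem}
\begin{proof}
Differentiate \eqref{heq} twice in time. Using \eqref{DD} and $\p_Aq_{tt}=GL\zeta+\p_Ar$, we obtain
\begin{align*}
F={}&(D^-w_i^+)\p_i\zeta-c^i_{tt}\p_ih_t-2c^i_t\p_ih_{tt}-c^{ij}_{tt}\p_i\p_jh-2c^{ij}_t\p_i\p_jh_t\\
&-\p_Ar-2A_t^{3\nu}\p_\nu q_t-A_{tt}^{3\nu}\p_\nu q.
\end{align*}
By Proposition \ref{pressure}, in each product on the first line the first factor is bounded by $C(K)$ in $H^1(\Gamma)$ and the second in $H^{1.5}(\Gamma)$. The second line is the trace of a function bounded in $H^{1.5}(\Omega)$, by \eqref{top} and \eqref{bracket}.
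\end{proof}

\begin{proof}[Proof of Proposition \ref{energy}]
The bound for $d\EE/dt$ follows from Lemmas \ref{linear} and \ref{source} and from \eqref{equiv}. By Lemma \ref{elliptic}(1) and (3), $\EE^{1/2}\approx|\TP\xi|_0+|h_{tt}|_{2.5}$. By \eqref{low}, $|\xi-h_{ttt}|_1=|w_i^+\p_ih_{tt}|_1\le C(\ell)$. Since $h_{ttt}$ has mean zero, \eqref{equiv} gives $\EE^{1/2}\asymp|h_{ttt}|_1+|h_{tt}|_{2.5}\asymp K$.
\end{proof}

\section{Closing the Estimates}\label{sec:close}
\subsection{Return to Lagrangian coordinates}
\begin{lem}\label{lagr}
If $K\le M$ on $[0,T]$ and $T\le1$, then $N\le C(M)$ on $[0,T]$.
\end{lem}
\begin{proof}
The map $\psi=\Phi^{-1}\circ\eta$ is the flow of $U=\frac12(U^++U^-)$, and $v\pm b=w^\pm\circ\psi$, $Q=q\circ\psi$. With $D=\p_t+U\cdot\p$ we have $\p_t^j(f\circ\psi)=(D^jf)\circ\psi$, where
\begin{equation}\label{D2}
Df=f_t+U\cdot\p f,\qquad D^2f=f_{tt}+2U\cdot\p f_t+U_t\cdot\p f+U\cdot\p(U\cdot\p f).
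\end{equation}
Proposition \ref{pressure} and Lemma \ref{transport} therefore give
\[
\tn v_{3.5}+\tn b_{3.5}+\|Q\|_{3.5}+\|Q_t\|_{2.5}+\|Q_{tt}\|_1\le C(M),
\]
while $\|\eta\|_{3.5}\lesssim1$ by \eqref{small}. Since $\det\p\eta=1$, the matrix $a$ is a polynomial in $\p\eta$. By \eqref{MHDL}, $v_t$ and $b_t$ are then polynomials in $\p\eta$, $b$, $\p b$, $\p v$ and $\p Q$, all of which are bounded in $\tn\cdot_2$. Hence \eqref{algebra} gives $\|v_{ttt}\|_0+\|b_{ttt}\|_0\le\tn{v_t}_2+\tn{b_t}_2\le C(M)$.
\end{proof}

\subsection{The continuity argument}\label{sec:cont}
At $t=0$, \eqref{small} holds and $K(0)\le2K_0$. So $\EE(0)\le C(K_0)$ by Proposition \ref{energy}.

Suppose that \eqref{small} and $K\le M$ hold on $[0,T]$. If $T$ is small in terms of $M$, then Propositions \ref{divcurl} and \ref{energy} give
\[
\ell\lesssim1+K_0,\qquad\EE\le\EE(0)+C(M)T\le C(K_0)+1.
\]
It follows that $K\le C(\ell)(1+\EE^{1/2})\le M_0$ on $[0,T]$, where $M_0\ge2K_0$ depends on $K_0$ but not on $M$. Fix $M=M_0+1$. By Lemma \ref{lagr} and interpolation,
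\[
\|\eta-\Id\|_{3.5}\le\int_0^t\|v\|_{3.5}\le C(M)t,\qquad|h|_5\le|h|_4^{1/3}|h|_{5.5}^{2/3}\le Mt^{1/3}.
\]
Thus there is $T_0\in(0,1]$, depending only on $K_0$ and $\sigma$, such that for $T\le T_0$ our assumptions imply the stronger bounds $K\le M-1$ and \eqref{small} with $\epsilon/2$ in place of $\epsilon$. By continuity, the assumptions hold on all of $[0,\min(T_0,T_*)]$. Lemma \ref{lagr} now gives $N\le C(M)$. This proves Theorem \ref{main} for smooth solutions.

\subsection{Solutions of finite regularity}\label{sec:rough}
Now assume only that the functions in \eqref{N} are continuous in time in the spaces shown, and write $C^jH^s$ for $C^j([0,T];H^s)$. Two points need to be checked.
\medskip

\noindent\textbf{The quantity $K$ is finite and continuous}

For $s>d/2+1$, the $H^s$ diffeomorphisms of a $d$-dimensional torus form a topological group, which acts continuously by composition on $H^{s'}$ for $0\le s'\le s$ \cite{IKT}. The same holds, by extension, for the diffeomorphisms of $\Omega$ near the identity that occur here. So while $\|\eta-\Id\|_{3.5}\le\epsilon$, we have $h,q|_\Gamma\in CH^3$ and $|h|_3\lesssim\epsilon$. Then $1-m^{ij}\p_i\p_j$ is an isomorphism $H^3\to H^1$ and $H^4\to H^2$, by perturbation. Applying this to $-m^{ij}\p_i\p_jh=q$ gives $h\in CH^4$, and applying it to the differentiated equation gives $h\in CH^5$.

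Under \eqref{small}, the operators of Lemma \ref{elliptic}(1) and (2) are isomorphisms that depend continuously on $t$, so they yield regularity as well as estimates. We obtain successively:
\begin{itemize}
\item $w,q\in CH^{3.5}$ by composition, and $h_t,U\in CH^3$ by \eqref{bc};
\item $w_t,q_t\in CH^{2.5}$ by \eqref{D2}, and $h_t\in CH^4$ by $Lh_t=q_t$;
\item $h_{tt},U_t\in CH^2$ by \eqref{heq}, and $q_{tt}\in CH^1$ by \eqref{D2};
\item $h_{tt}\in CH^{2.5}$ by $Lh_{tt}=q_{tt}+\p_i(m_t^{ij}\p_jh_t)$.
\end{itemize}
Section \ref{sec:pressure} now applies as written, with \eqref{req} read in the weak sense, and shows that $h\in CH^{5.5}$ and $h_{ttt}\in CH^1$. Hence $K$ and $\EE$ are continuous. Section \ref{sec:divcurl} and Lemma \ref{lagr} need no further regularity.
\medskip

\noindent\textbf{The energy inequality holds}

Suppose $K\le M$ on $[0,T]$. For $\tau>0$ put $\delta f=(f(\cdot+\tau)-f)/\tau$, and take
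\[
\zeta=\delta h_t\in CH^4\cap C^1H^{2.5}\cap C^2H^1.
\]
Then $\xi$ and $\HH\phi$ belong to $CH^2\cap C^1H^1$. This justifies \eqref{rellich}, and with it Lemma \ref{linear}.

In \eqref{req} and Lemma \ref{source}, put $r=\delta q_t-\HH L\zeta$, and apply $\delta$ in place of $\p_t$ to \eqref{qt} and to $q_t=Lh_t$. We have
\[
\delta(f_1f_2)=f_1\,\delta f_2+(\delta f_1)\,f_2(\cdot+\tau),\qquad\|\delta f\|\le\sup_t\|f_t\|
\]
in any Sobolev norm. So the same products appear with the same bounds, and $|\zeta|_{2.5}+|\zeta_t|_1+|F|_1\le C(M)$ uniformly in $\tau$. Hence $\EE[\zeta](t)\le\EE[\zeta](0)+C(M)t$ for $t\le T-\tau$. As $\tau\to0$, $(\zeta,\zeta_t)$ converges to $(h_{tt},h_{ttt})$ in $H^{2.5}\times H^1$ at each time. Therefore $\EE(t)\le\EE(0)+C(M)t$, which is the form used in Section \ref{sec:cont}. The proof of Theorem \ref{main} is complete.\hfill$\square$

\end{document}
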